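# Geodesically complete black holes in quasi-local Einstein-Weyl gravity

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the global structure of static spherically symmetric solutions of quasi-local Einstein-Weyl gravity, without a series ansatz. For positive couplings we prove that asymptotically flat black holes exist for every sufficiently large horizon radius, and that every black hole of such size is geodesically complete. There is no inner horizon. The areal radius reaches a positive minimum and then grows exponentially, at a rate independent of the mass. The curvature diverges, but only after infinite proper time. We also show that no asymptotically flat black hole has a regular radial core, for either sign of the couplings, and that an open set of solutions has a logarithmic curvature singularity which Frobenius expansions cannot detect.

## I. Introduction

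Black holes in general relativity are geodesically incomplete [1]. Quantum corrections to the gravitational action might remove this defect, but testing the idea requires control of non-linear solutions from infinity to the deep interior. Local curvature-squared terms keep the Schwarzschild spacetime as an exact solution [2]. They also admit further black holes, which were found numerically [3] and as series [4], and whose existence has recently been proved with computer assistance [5].

Form factors change the situation. Borissova, Giacchini and Held [6] studied the operator $(\eta\Box-m^2)^{-1}$ placed between two Weyl tensors, a structure suggested by spin foams and area metrics [7]. They classified the Frobenius solutions with coupling-independent exponents. They found that Schwarzschild is not a solution and that the only series at $r=0$ is regular. They left open whether global black holes exist, whether these are non-singular, and whether singular solutions occur outside the Frobenius class.

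Non-singular vacuum black holes are known in other theories. Regular cores arise in quasi-topological gravity [8] and in its non-polynomial [9] and non-local [10] versions. A bounce into an expanding Kantowski-Sachs universe occurs with phantom scalar fields [11] and in polymerised models [12]. Closest to our geometry is that of Del Porro, Platania and Silveravalle [13]. They obtain from a four-dimensional action a geodesically complete black hole without inner horizon, whose interior passes through a throat into a Kantowski-Sachs region. We claim no novelty for this type of spacetime.

Here we answer the questions left open in [6]. Our main result is an analytic proof that the field equations force a complete, bouncing interior on *every* large black hole, and that such black holes exist. We also determine the late-time geometry exactly.

Section II reduces the field equations and states the results. Section III constructs the exterior. Section IV treats the possible interiors, and Section V contains a discussion. Two technical steps are given in the appendices.

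## II. Action and equations of motion

### A. Localisation and static spherically symmetric ansatz

The theory is

$$S=\frac12\int d^4x\sqrt{-g}\,\Big[R+\mu\,C_{\mu\nu\rho\sigma}(\eta\Box-m^2)^{-1}C^{\mu\nu\rho\sigma}\Big]. \tag{1}$$

As in [6], by a solution we mean a solution of the localised action

$$S=\frac12\int d^4x\sqrt{-g}\,\Big[R-2\mu\,C\cdot\psi-\mu\,\psi\cdot(\eta\Box-m^2)\psi\Big], \tag{2}$$

where $\psi_{\mu\nu\rho\sigma}$ has the symmetries of the Weyl tensor. We use the conformal-to-Kundt form [4]

$$ds^2=r^2\big(-F\,dt^2+2\,dt\,d\rho+d\Sigma^2\big),\qquad \psi_{t\rho t\rho}=\frac{r^4u}{4\mu}. \tag{3}$$

Here $d\Sigma^2$ is the unit sphere, and $r,F,u$ depend on $\rho$. In the notation of [6], $r=\Omega$, $F=-\mathcal H$ and $u=4\mu\Psi/\Omega^4$. The metric functions in Schwarzschild coordinates are $f=Fr^2$ and $h=r^4/(fr'^2)$, where a prime denotes $d/d\rho$. We define

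$$\kappa=\frac{3\eta}{4\mu},\quad \alpha=\frac{3m^2}{4\mu},\quad w=1+u,\quad g=1+\kappa u^2,\quad y=\alpha r^2,\quad X=r^2w .$$

At a horizon, $\pi X/G$ is the Wald entropy [14]. With $\phi=u/4\mu$ one has

$$r^4R=r^2(2-F'')-6r(Fr')',\qquad C\cdot\psi=\frac{2\phi(F''-2)}{r^2},$$

$$\psi\cdot\psi=12\phi^2,\qquad r^4(\nabla\psi)^2=12F(r^2\phi'^2+6\phi^2r'^2).$$

Up to a total derivative, the reduced Lagrangian is therefore

$$L=X'F'+F\big(6gr'^2+\kappa r^2u'^2\big)+V,\qquad V=2X+\alpha r^4u^2. \tag{4}$$

The field equations are its Euler-Lagrange equations, together with the zero-energy constraint from reparametrisations of $\rho$ [15]. In particular, variation of $F$ gives

$$X''=6gr'^2+\kappa r^2u'^2. \tag{5}$$

Equation (5) and the equation for $u$ coincide with $\mathcal E_{\mathcal H}=0$ and $\mathcal E_\Psi=0$ of [6]. The constraint coincides with the one given there for the class $[0,0]$.

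### B. Equations of motion

Let a dot denote $d/ds=f\,d/d\rho$, and set

$$A=r^2F',\qquad B=\dot r/r,\qquad U=\dot u,\qquad E=fr^2,$$

$$P=FX'=2wB+U,\qquad Q=wA+6gB .$$

Then $\dot E=(A+4B)E$, and the field equations become

$$\dot P=E(2w+yu^2),\qquad \dot Q=E(4w+3yu^2), \tag{6a,b}$$

$$\dot A+2\kappa\dot U=2AB+12\kappa uB^2+2E(1+yu), \tag{6c}$$

$$AP+6gB^2+\kappa U^2=E(2w+yu^2). \tag{6d}$$

The difference of the two sides of (6d) is conserved by (6a–c). With $N=Q-2P$, Eqs. (6a,b) give two identities of the Smarr or scaling type [16],

$$P'=V,\qquad N'=\alpha r^4u^2. \tag{7}$$

Subtracting $w$ times (6c) from (6b) and using (6d), we find

$$6g\dot B-2\kappa w\dot U=-2Eyu+6cB^2+\kappa U^2-12\kappa uBU .$$

Here and below,

$$c=g-2\kappa uw,\qquad k=2w+3gu=2+5u+3\kappa u^3,\qquad D=3g+2\kappa w^2 .$$

Combining this with (6a) gives

$$2D\dot B=E\big[4\kappa w^2+2yu(\kappa uw-1)\big]+6cB^2+\kappa U^2-4\kappa(w+3u)BU, \tag{8}$$

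$$D\dot U=E(6gw+yuk)-6cB(wB+U)-\kappa wU^2 . \tag{9}$$

Multiplying (6d) by $2w^2$ and eliminating $A$ and $B$ gives

$$DU^2=3gP^2-2wPQ+2w^2E(2w+yu^2). \tag{10}$$

Unless stated otherwise, we assume $\mu,\eta,m^2>0$. Then $\kappa,\alpha$ and $D$ are positive. Constants $C$ and $O(\cdot)$ estimates depend only on $\kappa$, except where the fall-off of a fixed solution is described.

### C. Horizons and boundary conditions

A *horizon* is a zero of $F$ at which $r>0$ and $r,F,u$ are smooth. For any $\kappa$ and any $\alpha\neq0$, this zero is simple. Indeed, if $F=F'=0$, the equations give

$$V=0,\qquad XF''=3V-2X,\qquad F''=2+2yu .$$

If $X=0$, then $V=\alpha r^4\neq0$. Otherwise $F''=-2$ and $yu=-2$, so that $V=2r^2\ne0$. Both cases are contradictory.

Since $D>0$, Eqs. (6a–c) define an analytic autonomous system. A horizon with $F'>0$ is an equilibrium $B=U=E=0$ with $A_h>0$, and a rescaling of $\rho$ sets $A_h=1$. The linearisation is triangular in the variables $(E,P,B,A,r,u)$, with diagonal $(A_h,0,\dots,0)$.

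The unstable manifold theorem [17] therefore gives a unique analytic curve leaving the equilibrium. It is parametrised by $E$ and depends continuously on $(r_h,u_h)$. As $E'=r^2(A+4B)\neq0$, this curve is a solution analytic in $\rho$ across the horizon. If we use $(Ey,\,\delta=1/y)$ in place of $(E,r)$, the system and the continuous dependence extend to $\delta=0$.

We call an end *asymptotically flat* if $r\to\infty$ with

$$f=1+O(r^{-1}),\qquad h=1+O(r^{-1}),\qquad u=O(r^{-3}),\qquad du/dr=O(r^{-3}).$$

A *black hole* is a solution with such an end and a horizon. We denote the radius of its outermost horizon by $r_h$, and let $\rho$ increase towards infinity.

A *regular core* is an end $r\to0$ with $f=f_0+O(r^2)$, $f_0>0$, $h=1+O(r^2)$ and $u=O(r^2)$, where these expansions may be differentiated. This is the behaviour of the class $[-1,2]^\infty$ of [6]. At such a core, $P$ and $N$ are $O(r)$.

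### D. Summary of results

There is a constant $y_*$, depending only on $\eta/\mu$, for which the following statements hold.

1. **Existence.** For every $r_h$ with $\alpha r_h^2\geq y_*$ there is a black hole. Its mass satisfies $2M=r_h[1+O(1/\alpha r_h^2)]$.

2. **Completeness.** Every black hole with $\alpha r_h^2\ge y_*$ has exactly one horizon, and its Kruskal extension is geodesically complete. In terms of the proper time $\tau$ of the homogeneous interior, as $\tau\to\infty$,
$$\frac{d\ln r}{d\tau}\to H\equiv\frac{m}{\sqrt{15\,\eta}},\qquad \frac{d\ln|u|}{d\tau}\to3H,\qquad \frac{d\ln|f|}{d\tau}\simeq6\kappa H|u|. \tag{11}$$
For the black holes of item 1, the minimum of $r$ lies between two constant multiples of $(r_h/\alpha)^{1/3}$.

3. **Regular cores.** Minkowski space is the only asymptotically flat solution with a regular core. Moreover, no black hole has a regular core, for any real $\eta$ and any $\mu m^2\neq0$.

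4. **Singular cores.** An open set of initial data leads to a curvature singularity at $r=0$, at finite proper distance or time $\ell$ and finite affine distance. Near it,
$$r\simeq\text{const}\cdot|\ln\ell|^{-(1+\sqrt{5/3})/2}. \tag{12}$$

| Solution | Series analysis [6] | This work |
|---|---|---|
| black hole | unconnected local expansions | exists for all large $r_h$ |
| its interior | undetermined | complete for all large $r_h$ |
| regular core | one-parameter family | never inside a black hole |
| double horizon | not found | impossible |
| singular core | not found | open set of solutions |

*Table I: Comparison with the Frobenius classification.*

## III. Exterior solutions

### A. A monotone function

Consider a region where $X>0$ and $X'>0$. We use $\xi=\ln X+\text{const}$ as the variable, and put $x=\alpha X$. Define

$$\chi=\int_0^u\frac{3g}{w^2}\,du,\qquad \zeta=\int_0^u\sqrt{\frac D{w^3}}\,du,\qquad \Lambda=\frac{4X^2e^{-\chi}}{X'},\qquad J=\frac{e^\chi xu^2}{2w^2},$$

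$$W=\Lambda-P-2N,\qquad \nu=P/\Lambda,\qquad \omega=W/\Lambda .$$

In the Schwarzschild spacetime, $\Lambda=2r$, $\nu=1-2M/r$ and $W=0$. The function $W$ compares a Hawking-type mass with a Komar-type mass. Its use below is modelled on the monotonicity of the Hawking mass [18].

Inserting $r^2=X/w$ into (5) gives $(\ln X')_\xi=3g/2w-\chi_\xi+\zeta_\xi^2/2$. Together with (7), this yields

$$(\ln\Lambda)_\xi=2-\frac{3g}{2w}-\frac{\zeta_\xi^2}{2},\qquad P_\xi=\frac\Lambda2(e^\chi+J),\qquad N_\xi=\frac\Lambda2J . \tag{13}$$

Hence

$$W_\xi=-\frac\Lambda2\Big[\zeta_\xi^2+3J+\Big(e^\chi+\frac{3g}w-4\Big)\Big]\leq0, \tag{14}$$

because

$$e^\chi+\frac{3g}w-4\ \geq\ \chi+\frac{3g}w-3=\int_0^u\frac{6\kappa u}{w}\,du\ \geq0 .$$

We also have $d/ds=(P/w)\,d/d\xi$ and $E=P\Lambda e^\chi/4w^2$. The constraint (10) thus becomes

$$\omega=\nu\zeta_\xi^2-\Big(\frac{3g}w-3\Big)\nu+1-e^\chi-J, \tag{15}$$

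and (13) and (15) give

$$\nu_\xi=\tfrac12(1-\nu)+\nu\zeta_\xi^2-\tfrac12\omega. \tag{16}$$

Next we use $4wB(wB+U)=P^2-U^2$ and $D-w\,dD/du=3c-2\kappa w^2$. Equation (9) then takes the form

$$(P\zeta_\xi)_\xi=\Lambda Y,\qquad Y=\frac1{\sqrt{Dw}}\Big[\frac{e^\chi}4\Big(6g+\frac{xuk}{w^2}\Big)-\frac32c\nu\Big]. \tag{17}$$

The metric is recovered from

$$f=\frac{\nu\Lambda^2e^\chi}{4wX},\qquad \frac1h=\nu e^{-\chi}\Big(1-\frac{u_\xi}w\Big)^2. \tag{18}$$

At an asymptotically flat end, $\Lambda=O(r)$ and (15) gives $\omega=O(r^{-3})$. Therefore $W\to0$. If $W$ vanishes identically, then $u\equiv0$ by (14) and $\nu\equiv1$ by (17), so the metric is flat.

Now take a black hole with $X_h>0$. By (7), $P$ and $X$ increase throughout the exterior, so the above formulae apply there. Since $\nu=0$ at the horizon, $W$ does not vanish identically. Hence $W_h>0$, and (15) gives

$$u_h<0,\qquad y_hu_h^2<2w_h\big(e^{-\chi_h}-1\big). \tag{19}$$

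### B. Existence of black holes

We use a topological shooting argument in the manner of Ważewski [17]. Fix a large $y_h$, set $\xi=0$ at the horizon, and let $z=xu$. The shooting parameter is $z_h=y_hw_hu_h\in[-4,4]$, where $u_h$ is the small root.

*A priori bounds.* Suppose that $|z|\le4$ and $0\le\nu\le2$. Then $J$, $e^\chi-1$ and $3g/w-3$ are $O(1/x)$. By (15), $\nu\zeta_\xi^2=\omega+O(1/x)$, and in particular $\omega_h=O(1/x_h)$. Equations (13) and (14) give

$$\omega_\xi\le-\tfrac12(1-\omega)\zeta_\xi^2-\omega\big[\tfrac12+O(1/x)\big]. \tag{20}$$

It follows that $-C/x\le\omega\le Cx_h^{-1}e^{-\xi/2}$. Integrating (16), we obtain

$$\nu=1-e^{-\xi/2}+O\big(x_h^{-1}\xi e^{-\xi/2}\big).$$

Thus $0<\nu\le1+O(1/x_h)$ for $\xi>0$, which closes the assumption on $\nu$. Moreover, $\zeta_\xi$ and $(\ln\Lambda)_\xi$ are bounded away from $\xi=0$. The solution therefore continues for as long as $|z|\le4$.

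*Exit from the strip.* In this regime (17) reads

$$\nu\zeta_{\xi\xi}+\tfrac12(e^\chi+J)\zeta_\xi=Y=\frac{z+3(1-\nu)}{2\sqrt{3+2\kappa}}+O(1/x). \tag{21}$$

At $z=\pm4$ we have $\pm Y\geq1/C$. If this happens at the horizon, then $\pm\zeta_\xi\ge1/C$ and hence $\pm z_\xi>0$. If it happens at $\xi>0$ with $z_\xi=0$, then $\zeta_\xi=O(1/x)$ and $\pm\zeta_{\xi\xi}\geq1/C$, so $\pm z_{\xi\xi}>0$. A solution that reaches the boundary of the strip therefore leaves the strip immediately.

The two sets of values $z_h$ that lead to an exit through $+4$ and through $-4$ are consequently open. They are disjoint, and they contain $+4$ and $-4$ respectively. As $[-4,4]$ is connected, some solution obeys $|z|<4$ for all $\xi\geq0$. Appendix A shows that this solution is asymptotically flat, with the stated mass. This proves item 1.

## IV. Interior solutions

### A. Regular cores

In this subsection $\kappa$ is arbitrary and $\alpha\ne0$. Let $\rho$ increase away from a regular core.

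Suppose first that $\alpha>0$. Near the core $X$ and $F$ are positive. While this remains so, $V>0$, and (7) shows that $P=FX'$ is positive and increasing. Thus $X$ increases and $F$ cannot vanish. The solution has no horizon.

Suppose next that $\alpha<0$. Then (7) gives $N\le0$ everywhere. At the outermost horizon of a black hole, $N=XF'$ with $F'>0$, so $X_h\le0$. But $V<0$ wherever $X\le0$. Outside the horizon, $P$ and $X'$ therefore become negative and stay negative. This contradicts $X\simeq r^2$ at infinity.

Finally, let $\kappa,\alpha>0$. For an asymptotically flat solution with a regular core, Section III A applies everywhere. The monotone function $W$ vanishes at both ends, so the metric is flat. This proves item 3.

### B. Scale-invariant variables

Where $p\equiv-P>0$, we define $d\sigma=p\,ds$ and

$$a=\frac Ap,\quad b=\frac Bp,\quad v=\frac Up,\quad \beta=-\frac{Ey}{p^2},\quad \delta=\frac1y,\quad q=\frac QP,\quad j=\beta(u^2+2w\delta).$$

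Inside a black hole, $\beta>0$ and $\sigma$ increases away from the horizon. We have

$$(\ln p)_\sigma=j,\qquad (\ln r)_\sigma=b,\qquad (\ln|f|)_\sigma=a+2b,\qquad d\tau=\sqrt{\beta/\alpha}\,d\sigma .$$

The definitions and (6d) give

$$v=-1-2wb,\qquad a=6gb^2+\kappa v^2+j,\qquad q=-wa-6gb. \tag{22}$$

The field equations close on the variables $(u,b,\beta,\delta)$:

$$u_\sigma=v,\qquad \beta_\sigma=\beta(a+6b-2j),\qquad \delta_\sigma=-2b\delta,$$

$$2D(b_\sigma+jb)=-\beta\big[4\kappa w^2\delta+2u(\kappa uw-1)\big]+6cb^2+\kappa v^2-4\kappa(w+3u)bv. \tag{23}$$

This system is analytic for all real values of the variables. Equations (9), (10), (6a,b) and (6c) become, in this order,

$$D(v_\sigma+jv)=-\beta(uk+6gw\delta)-6cb(wb+v)-\kappa wv^2, \tag{24}$$

$$Dv^2+2w^2j=3g-2wq, \tag{25}$$

$$q_\sigma=\beta\big[(3-q)u^2+2(2-q)w\delta\big], \tag{26}$$

$$(a+2\kappa v)_\sigma=-j(a+2\kappa v)+2ab+12\kappa ub^2-2\beta(u+\delta). \tag{27}$$

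By continuity, these also hold on the invariant set $\delta=0$. We call this set the *planar limit*, since the intrinsic curvature of the spheres drops out there.

### C. The late-time attractor

Let $u$ be large and negative, with $|v|\le1$, $0\le\delta\le1$ and $\beta>0$. Then $b=O(1/|u|)$, and (22)–(24) give

$$v_\sigma=-j\big[v+\tfrac35+O(1/|u|)\big]+O(1/|u|), \tag{28}$$

$$(\ln j)_\sigma=\tfrac35\kappa+\tfrac52\kappa\big(v+\tfrac35\big)^2-j+O(1/|u|). \tag{29}$$

For a sufficiently large constant $u_0$, the region

$$\mathcal B=\Big\{u<-u_0,\quad |v+\tfrac35|<\tfrac1{10},\quad j>\tfrac\kappa2,\quad 0\le\delta<1\Big\}$$

is forward invariant. To see this, note that $u$ decreases in $\mathcal B$. Also $b=(1+v)/2|w|>0$, so $r$ increases and $\delta$ does not. On the remaining faces, (28) and (29) point inwards.

Equation (29) bounds $j$ from above, so orbits in $\mathcal B$ exist for all $\sigma$. Along them $E=-\beta\delta p^2$ does not vanish if $\delta>0$, so there is no further horizon. Since $u\to-\infty$, Eq. (28) gives $v\to-3/5$, and then (29) gives $j\to3\kappa/5$. Consequently

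$$|u|\simeq\tfrac35\sigma,\qquad b\simeq\frac1{5|u|},\qquad a\to\tfrac65\kappa,\qquad \frac{d\sigma}{d\tau}\simeq5H|u|,$$

where $H^2=\alpha/15\kappa=m^2/15\eta$. Thus $\tau\simeq(\ln\sigma)/3H\to\infty$, and (11) follows. Appendix B deduces geodesic completeness from (11).

It remains to prove that every large black hole enters $\mathcal B$.

### D. The planar limit

We show the following.

> An orbit with $\delta=0$ enters $\mathcal B$ if initially $\beta>0$, $q\ge3/2$, $u\le0$, and either $u>-2/5$ or $v<0$.

*The sign of $u$.* By (26), $q_\sigma=(3-q)j$, so $q$ moves monotonically towards $3$. The function $u$ cannot vanish on an interval, because $u=v=0$ gives $Dv_\sigma=-3/2$. Hence $q>3/2$ after the initial time.

At $u=0$, Eq. (25) reads $Dv^2=3-2q$. If $u=0$ initially, then $v=0$ and $v_\sigma<0$. In all cases $u$ is negative after the initial time. By (25), it then stays bounded away from zero.

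*Turning points.* If $v=0$, then $w\neq0$ and $b=-1/2w$. Equations (24) and (25) give

$$2w^2|u|D\,v_\sigma=T\equiv(3g-2wq)k+3cwu,\qquad 3g-2wq=2w^2j\ge0 .$$

For $u<0$ and $q\geq3/2$, we have $T<0$ in each of three cases.

- **(i) $u\le-2/5$.** Here $k<0$. If $w>0$, then $c>0$ and the claim is immediate. If $w<0$, we use $3g-2wq\ge3|w|$, $k<3gu$ and $c\le g$, which give $T<-6g|wu|$.

- **(ii) $j=0$.** Then $3g=2wq$, so $w>0$ and $c>0$. Hence $T=3cwu<0$.

- **(iii) $q=3$.** Expanding, we find
$$-T/3=2+8u+9u^2+|u|\,\kappa u^2\big(3\kappa u^2-1-7u\big).$$
The first three terms add up to at least $2/9$. The last term is non-negative for $u\le-1/7$, and is at least $-1/84$ otherwise.

*The orbit is unbounded.* Suppose it were bounded. Its limit set would be compact and invariant, with $u<0$. Since $q$ is monotone, it would be constant on this set, so $(3-q)j=0$ there. At a point of the set where $u$ is minimal, $v=0$ and $v_\sigma\ge0$. This contradicts (ii) or (iii).

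*The field $u$ diverges.* Equation (25) bounds $v$, $b$ and $\beta$ when $u$ lies in a compact set that avoids $0$ and $-1$. The orbit must therefore reach $u\le-2/5$. By (i), $v<0$ from then on, so $u$ decreases to a limit. A finite limit other than $-1$ would again make the orbit bounded.

Suppose the limit is $-1$. Then $w>0$ throughout, and (25) gives $v^2<1$. Hence $b<0$. Since $a\ge0$, Eq. (27) yields

$$(a+2\kappa v)_\sigma\le-j\,(a+2\kappa v-5)\qquad\text{for }u\le-\tfrac25 .$$

So $a$ is bounded. By (22), $b$, $v$ and $j$ are bounded as well, which is again a contradiction. We conclude that $u\to-\infty$.

*Convergence.* By (25), eventually $|v|\le1$, and so $\sigma\to\infty$. Equation (29) gives $\liminf j\ge3\kappa/5$, and then (28) gives $v\to-3/5$. The orbit enters $\mathcal B$, as claimed.

### E. From the horizon to the attractor

Let $y_h>1$. Then $V_h>0$, so $p>0$ just inside the horizon. At the horizon, $j\to+\infty$, and (6a) and (9) give

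$$v\to v_h=-\frac{uk+6gw\delta}{D(u^2+2w\delta)}\bigg|_h . \tag{30}$$

We distinguish three ranges of $u_h$.

**1. The range $u_h<-u_0$.** Here $v_h=-3/5+O(1/|u_h|)$. For $u_0$ large, the solution lies in $\mathcal B$ immediately inside the horizon.

**2. The range $-u_0\le u_h\le-1+w_0$.** The small constant $w_0>0$ will be fixed in a moment. First take the planar horizon solutions, with $\delta_h=0$ and $u_h\in[-u_0,-1]$. For these, $v_h=-k/uD<0$. Moreover, $Q-3P=w_hA_h\le0$ is conserved, so $q\geq3$ inside the horizon. By Section IV D, they all enter $\mathcal B$.

The region $\mathcal B$ is open in $\{\delta\ge0\}$, and the set of these horizon data is compact. Continuous dependence therefore gives $w_0>0$ such that the same conclusion holds for $u_h\le-1+w_0$ and all sufficiently large $y_h$.

**3. The range $u_h>-1+w_0$.** This range contains the black holes of Section III B. By (19), $u_h<0$ and $|u_h|\le C/y_h$. Also $W_h>0$, so (14) gives $\omega>0$ inside the horizon, where $\xi$ decreases and $\nu<0$. Equation (15) reads

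$$\omega+|\nu|\zeta_\xi^2+J=\Big(\frac{3g}w-3\Big)|\nu|+1-e^\chi. \tag{31}$$

The right-hand side vanishes at $u=0$, so $u$ stays negative.

Put $n=1-\nu$ and $\varepsilon=n/x$. For $-1/2\le u<0$, the right-hand side of (31) is at most $C|u|n$, while $J\ge xu^2/C$. Therefore $|u|\le C\varepsilon$, and each term on the left of (31) is at most $C\varepsilon n$. Equation (16) now gives

$$-(\ln\varepsilon)_\xi=\tfrac32+O(\varepsilon). \tag{32}$$

Fix $\varepsilon_0$ so small that $\varepsilon\le\varepsilon_0$ implies $|u|\le1/4$ and makes the error in (32) smaller than $1/2$. The solution then continues until $\varepsilon$ has grown from $1/x_h$ to $\varepsilon_0$. The error in (32) has a bounded integral over this stage. At its end, $x$ is therefore comparable to $x_h^{1/3}$.

At that point $\delta=w/x$ is small and $|\nu|=\varepsilon_0x-1$ is large. Furthermore,

$$\beta=\frac{e^\chi x}{4w^3|\nu|},\qquad v=-\frac{u_\xi}w,\qquad q=\frac32+\frac{\omega-1}{2|\nu|}.$$

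As $y_h\to\infty$, the state thus approaches, uniformly, a compact set of the form

$$\mathcal K=\big\{\delta=0,\ \ -\tfrac14\le u\le0,\ \ C^{-1}\le\beta\le C,\ \ |v|\le C,\ \ q\ge\tfrac32\big\}.$$

By Section IV D, each point of $\mathcal K$ has a neighbourhood that flows into $\mathcal B$ in finite time, with bounded $b$. Finitely many such neighbourhoods cover $\mathcal K$. For large $y_h$, the solution therefore enters $\mathcal B$.

During this passage $r$ changes by a bounded factor, and afterwards it increases. Hence $\alpha r_{\min}^2$ is comparable to $(\alpha r_h^2)^{1/3}$. This completes the proof of item 2.

### F. Singular cores

The system (23) also describes static regions, where $\beta<0$. We allow either sign of $\beta\ne0$, take $\delta>0$, and put $\Gamma=|\beta|(u^2+|u|\delta)$. Consider the non-empty open set of data

$$u<-1/\epsilon,\qquad v>0,\qquad |q|<1,\qquad \Gamma<\epsilon,$$

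with $\epsilon$ small. We follow these solutions towards decreasing $\sigma$.

While $|q|\le2$ and $\Gamma\le\epsilon$, Eq. (25) gives $v^2=3/5+O(\epsilon)$. So $v$ stays positive and $|u|$ grows. Equations (22), (23) and (26) give

$$(\ln\Gamma)_\sigma=\tfrac32\kappa(1+v)^2+\kappa v^2+O(\epsilon)\ge\kappa,\qquad |q_\sigma|\le C\Gamma .$$

Thus $\Gamma$ decays exponentially and $q$ changes by $O(\epsilon)$. The bounds persist for all $\sigma\to-\infty$.

It follows that $u\to-\infty$ linearly in $\sigma$, that $p$ has a positive limit, and that $v=\sqrt{3/5}+O(1/|u|)$. Hence

$$\frac{d\ln r}{d\ln|u|}=\frac{bu}v=-\frac{1+\sqrt{5/3}}2+O(1/|u|).$$

Since $(\ln|\beta|)_\sigma$ tends to a positive constant, $\ell=\int_{-\infty}^\sigma\sqrt{|\beta|/\alpha}\,d\sigma$ is finite, with $\ln\ell\simeq-\text{const}\cdot|u|$. This gives (12).

The affine parameter of radial light rays obeys $d\lambda=r^2d\rho=-\beta\delta p\,d\sigma$, so it also has a finite limit. Finally, $1/h=-b^2/\beta\delta$ diverges exponentially in $|\sigma|$. The Kretschmann scalar is at least $4(1-1/h)^2/r^4$, and therefore diverges. This proves item 4.

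## V. Discussion

The quasi-local form factor removes the geodesic incompleteness of all sufficiently large static black holes. The mechanism differs from the one suggested by the series analysis.

- The regular core plays no role, since it cannot lie inside a black hole. Singular cores do exist, on an open set of solutions. The logarithm in (12) places them outside the Frobenius class, a possibility that [6] had allowed for.

- A nearly Schwarzschild black hole instead bounces at a radius of order $(\mu M/m^2)^{1/3}$. No tuning is needed beyond asymptotic flatness, and there is no inner horizon.

- The late-time rate $H=m/\sqrt{15\eta}$ depends on neither $M$ nor $\mu$. It diverges in the local limit $\eta\to0$, where the singular Schwarzschild interior is again a solution.

- The curvature is finite at every point, but it is not bounded. With $H_t=d\ln\sqrt{|f|}/d\tau$ and $H_r=d\ln r/d\tau$, the Kretschmann scalar is at least $8H_t^2H_r^2$. By (11), this diverges as $\tau\to\infty$. The interior is an anisotropic version of the cosmological "little rip" [19].

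Our results have several limitations. The threshold $y_*$ is not explicit, and we have not proved that the black hole of a given radius is unique. Small black holes are not covered. For other signs of the couplings, including the ghost-free point $2\mu+\eta=0$ of [7], we have only excluded black holes with regular cores and double horizons.

The bounce takes place at curvatures set by the mass scale of the action. Our statements therefore concern the theory (2), and not a low-energy expansion of it. The theory contains a massive ghost, and the dynamical formation and stability of these black holes remain open.

## Appendix A: Asymptotic flatness

Consider the solution of Section III B, with $|z|<4$ for all $\xi\geq0$.

By (13), $\Lambda\le C\Lambda_he^{\xi/2}$. Hence $W\ge-C\Lambda/x$, and this lower bound tends to zero. As $W$ does not increase, $0\le W\le W_h$. Equation (20) then gives

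$$\int_0^\infty\zeta_\xi^2\,d\xi\le4\omega_h=O(1/x_h).$$

By (13), $\Lambda/\sqrt X$ converges and varies by a factor $1+O(1/x_h)$. We rescale $\rho$ so that its limit is $2$.

Since $N_\xi=\Lambda J/2$, the function $N$ converges to a value that we call $2M$. From $N_h=\Lambda_h(1-\omega_h)/2$ we obtain $2M=r_h[1+O(1/y_h)]$. Also,

$$1-\nu=\frac{W+2N}\Lambda=O(e^{-\xi/2}).$$

We next improve the decay of $u$. Let $K>4$ and $0<\epsilon<1$, and suppose that $\pm z-Ke^{-\xi/2}-\epsilon\xi$ is positive somewhere. It then has a positive maximum at some $\xi>0$. At that point $Ke^{-\xi/2}<4$, so $|z_\xi|\le3$ and $\pm z_{\xi\xi}\le1$.

The left-hand side of (21), multiplied by $\pm1$, is then at most $C/x$. Hence $\pm z\le C'e^{-\xi/2}$, with $C'$ independent of $K$ and $\epsilon$. This is a contradiction for $K>C'$. Letting $\epsilon\to0$, we find $z=O(e^{-\xi/2})$, that is, $u=O(r^{-3})$.

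It follows that $Y=O(e^{-\xi/2})$, so $(P\zeta_\xi)_\xi$ is bounded. By the mean value theorem, the interval $[\xi,\xi+e^{-\xi/2}]$ contains a point at which $\zeta_\xi=O(e^{-\xi})$. There $P\zeta_\xi=O(e^{-\xi/2})$, and this quantity varies by $O(e^{-\xi/2})$ across the interval. Thus $u_\xi=O(r^{-2})$.

Equations (13) and (15) now give

$$\Lambda=2r+O(r^{-2}),\qquad W=O(r^{-2}),\qquad N=2M+O(r^{-3}).$$

Inserting these into (18), we conclude that both $f$ and $1/h$ equal $1-2M/r+O(r^{-2})$.

## Appendix B: Geodesic completeness

With $d\lambda=r^2d\rho$, the metric is $-f\,dt^2+2\,dt\,d\lambda+r^2d\Sigma^2$, and $f$ has a single, simple zero. The Kruskal construction gives

$$ds^2=-\Phi(Z)\,dx^+dx^-+r^2(Z)\,d\Sigma^2,\qquad Z=x^+x^-,$$

where $\Phi$ is smooth and positive, and $Z$ is a monotone function of $\lambda$.

Consider a geodesic with affine parameter $\ell$, energy $\mathcal E$ and angular momentum $\mathcal L$. Let $e=1,0,-1$ in the timelike, null and spacelike cases. Then

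$$\Big(\frac{d\lambda}{d\ell}\Big)^2=\mathcal E^2-f\Big(e+\frac{\mathcal L^2}{r^2}\Big).$$

At large $r$ in the exterior, the right-hand side is bounded and $\lambda\simeq r$. In the interior, the same equation reads

$$\Big(\frac{d\tau}{d\ell}\Big)^2=\frac{\mathcal E^2}{|f|}+e+\frac{\mathcal L^2}{r^2},$$

which is bounded at late times by (11). Neither $r=\infty$ in the exterior nor $\tau=\infty$ in the interior can therefore be reached at finite $\ell$. On any bounded range of $\ell$, the variable $Z$ stays in a compact set.

Using the normalisation of the tangent vector, the radial geodesic equations become

$$\frac d{d\ell}\Big(\Phi\frac{dx^\pm}{d\ell}\Big)=\Big[\frac{\Phi_Z}\Phi\Big(e+\frac{\mathcal L^2}{r^2}\Big)-\frac{(r^2)_Z\,\mathcal L^2}{r^4}\Big]x^\pm .$$

Along the geodesic these are linear equations with bounded coefficients. Hence $x^\pm$ and their derivatives remain bounded, as does the angular velocity. Every geodesic thus extends to all values of $\ell$.
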